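\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\textup{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Lh}{\widehat{L}}

\title{Pseudo-Planar Binomials and Commutative Semifields\\ in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudo-planar functions are the characteristic two counterparts of planar functions, and the quadratic ones correspond to commutative semifields of even order. Hu, Li, Zhang, Feng and Ge found three classes of pseudo-planar binomials on $\F_{2^{3m}}$ and asked whether such binomials exist on $\F_{2^n}$ when $3\nmid n$. We determine all pseudo-planar functions $\sum c_{ij}x^{q^i+q^j}$ on $\F_{q^r}$, for every $r$ and every $q=2^m$ with $m>r$. To do so we prove that a commutative semifield of order $2^n$ whose centre has more than $2^{\sqrt n}$ elements is a field. We then list, for every $n$, all quadratic pseudo-planar binomials on $\F_{2^n}$ whose plane is Desarguesian. There are four families. One of them is defined on $\F_{2^{20k}}$ and answers the question.
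\end{abstract}

\section{Introduction}\label{sec:intro}

A function $f$ on a finite field of odd order is \emph{planar} if $x\mapsto f(x+\epsilon)-f(x)$ is bijective for every $\epsilon\ne0$. Dembowski and Ostrom~\cite{DO} built projective planes from such functions, and they have since been used in cryptography and coding theory. No function on a field of even order has this property. Zhou~\cite{Z} found a substitute that still yields planes: a function $f:\F_{2^n}\to\F_{2^n}$ is \emph{pseudo-planar} if
$$x\mapsto f(x+\epsilon)+f(x)+\epsilon x$$
is bijective for every $\epsilon\neq0$. The name is due to Abdukhalikov~\cite{A}.

Let $q=2^m$ and $n=mr$. We call $f$ \emph{$\F_q$-quadratic} if
\begin{equation}\label{eq:f}
f(x)=\sum_{0\le i<j<r}c_{ij}x^{q^i+q^j},\qquad c_{ij}\in\F_{q^r}.
\end{equation}
Such an $f$ is pseudo-planar exactly when the commutative $\F_q$-bilinear product
\begin{equation}\label{eq:star}
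x*y=xy+f(x+y)+f(x)+f(y)
\end{equation}
has no zero divisors. We call $f$ \emph{Desarguesian} if this product is isotopic to that of the field, which is the case where the plane is Desarguesian. By a \emph{binomial} we mean a function
\begin{equation}\label{eq:binomial}
ax^{2^i+2^j}+bx^{2^{i'}+2^{j'}},\qquad a,b\in\F_{2^n}^*,
\end{equation}
where $\{i,j\}$ and $\{i',j'\}$ are distinct $2$-subsets of $\ZZ_n$.

Schmidt and Zhou~\cite{SZh} and Scherr and Zieve~\cite{SZi} found $\F_q$-quadratic pseudo-planar monomials for $r=2$ and $r=3$. Hu, Li, Zhang, Feng and Ge~\cite{HLZFG} gave three classes of binomials for $r=3$. They asked for a simpler description of the first class, and whether a pseudo-planar binomial can exist when $3\nmid n$. Qu~\cite{Q} obtained further families for $r\le4$. Bartoli and Timpanella~\cite{BT} characterized the pseudo-planar binomials $ax^{1+q}+bx^{1+q^2}$ on $\F_{q^3}$, which include the first class of~\cite{HLZFG}. The widest classification known to us is that of Li, Li, Qu and Li~\cite{LLQL}. For sufficiently large $m$ it covers all functions \eqref{eq:f} with $r\le3$, and those with $r=4$ in which every term has $i=0$.

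Related results are known for commutative semifields of even order and dimension $r$ over $\F_q$. Such a semifield is a field if $r=3$ (Menichetti~\cite{M77}), if it has dimension two over its middle nucleus (Cohen and Ganley~\cite{CG}), if $r=4$ and $q\le8$ (Lavrauw and Sheekey~\cite{LS}), or if $r=6$, $q$ is large and the middle nucleus contains $\F_{q^2}$ (Capparelli and Pepe~\cite{CP}). For prime $r$ and large $q$, Menichetti~\cite{M96} asserted a classification of all semifields. Nagy and Zhou~\cite{NZ} recently disproved it with noncommutative examples, and we make no use of it. Kantor's commutative semifields~\cite{K} show that some restriction on $q$ is needed.

In this paper we treat every dimension $r$ and obtain two results.

First, if $m>r$, then every commutative semifield of dimension $r$ over $\F_q$ is a field. Hence all pseudo-planar functions \eqref{eq:f} are Desarguesian, and we write them down and count them (Theorem~\ref{thm:main}). For prime $r$ it is enough that $q\ge9r^{13/3}$.

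Second, for every $n$, the Desarguesian binomials on $\F_{2^n}$ are exactly those of Table~\ref{tab} (Theorem~\ref{thm:binomials}). So the table contains every $\F_q$-quadratic pseudo-planar binomial with $r\le3$ or $m>r$. In the table, $\N$ is the norm from $\F_{q^3}$ to $\F_q$, $\omega$ is a fixed primitive cube root of unity, and
$$\chi(w)=\left(\frac{1+\omega w}{1+\omega^2w}\right)^{(q^2-1)/3}\qquad(w\in\F_q,\ w^2+w+1\ne0).$$
Families II and III have about $2q^3/3$ members each, of which \cite{HLZFG} gives one. For large $m$ they are implicit in the parametrization of~\cite{LLQL}. Family IV is new to our knowledge. It gives pseudo-planar binomials with $3\nmid n$, the smallest on $\F_{2^{20}}$. None of these functions gives a new plane.

\begin{table}[ht]
\begin{center}
\caption{The Desarguesian pseudo-planar binomials on $\F_{2^n}$, where $q=2^m$}\label{tab}
\smallskip
\small
\renewcommand{\arraystretch}{1.35}
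\begin{tabular}{cllll}
\hline
 & $n$ & Function & Condition & Earlier work\\ \hline
I & $3m$ & $ax^{1+q}+bx^{1+q^2}$ & $a=v/(1+\N(v))$, $b=v^qa$, & \cite{HLZFG,BT}\\
 & & & $v\in\F_{q^3}^*$, $\N(v)\ne1$ & \\
II & $3m$ & $ax^{1+q}+bx^{q+q^2}$ & $w:=a^{q^2-1}b\in\F_q$, & $a=b=1$: \cite{HLZFG}\\
 & & & $\N(a)=w^3+w^2+w$, $\chi(w)\ne\omega^2$ & \\
III & $3m$ & $ax^{1+q^2}+bx^{q+q^2}$ & $w:=a^{q-1}b\in\F_q$, & $a=b=1$: \cite{HLZFG}\\
 & & & $\N(a)=w^3+w^2+w$, $\chi(w)\ne\omega$ & \\
IV & $5m$ & $ax^{q+q^4}+bx^{q^2+q^3}$ & $a=\zeta\gamma^{q+q^4-2}$, $b=\zeta^4\gamma^{q^2+q^3-2}$, & \\
 & & & $4\mid m$, $\gamma\in\F_{q^5}^*$, $\zeta$ of order $5$ & \\ \hline
\end{tabular}
\end{center}
\end{table}

Section~\ref{sec:prelim} sets up the tools. Section~\ref{sec:large} classifies the $\F_q$-quadratic pseudo-planar functions for large $q$, and Section~\ref{sec:binomials} establishes Table~\ref{tab}. Section~\ref{sec:concluding} lists what remains open.

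\section{Preliminaries}\label{sec:prelim}

Throughout, $q=2^m$ and $\K$ is an algebraic closure of $\F_2$.

\subsection{Presemifields and Desarguesian functions}

A \emph{presemifield over $\F_q$} is a finite-dimensional $\F_q$-space with a bilinear product $*$ that has no zero divisors. It is a \emph{semifield} if it has an identity, and then $\F_q$ lies in its centre. It is \emph{isotopic} to a field if there are additive bijections $A,B,C$ onto that field with $A(x*y)=B(x)C(y)$. A semifield isotopic to a field is a field; see~\cite{Kn}.

Let $L(x)=\sum_{t\in\ZZ_r}\ell_tx^{q^t}$ be an $\F_q$-linear map of $\F_{q^r}$. It is a permutation if and only if its \emph{Dickson matrix} $(\ell_{v-u}^{\,q^u})_{u,v\in\ZZ_r}$ is nonsingular \cite[p.~362]{LN}. Put
$$\Lh(x)=L(\sqrt x)^2=\sum_t\ell_t^2x^{q^t},\qquad Q_L(x)=\sum_{0\le u<v<r}\ell_u\ell_vx^{q^u+q^v}.$$
The first step of the next proof, from isotopy to strong isotopy, is a special case of a result of Coulter and Henderson~\cite{CH}.

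\begin{lemma}\label{lem:des}
An $\F_q$-quadratic function $f$ on $\F_{q^r}$ is Desarguesian if and only if $f=\Lh^{-1}\circ Q_L$ for some $\F_q$-linear permutation $L$. Every such $L$ defines an $\F_q$-quadratic function, and $L,L'$ define the same one if and only if $L'(x)=cL(x)^{q^j}$ with $c\in\F_{q^r}^*$ and $j\in\ZZ_r$.
\end{lemma}

\begin{proof}
Composing an $\F_q$-quadratic function with an $\F_q$-linear map on the left gives an $\F_q$-quadratic function. An $\F_q$-quadratic function $g$ is determined by $g(x+y)+g(x)+g(y)$, and for $g=Q_L$ this equals $L(x)L(y)+\Lh(xy)$. So $\Lh\circ f=Q_L$ is equivalent to
\begin{equation}\label{eq:iso}
\Lh(x*y)=L(x)L(y).
\end{equation}
This proves the ``if'' part.

Conversely, let $A(x*y)=B(x)C(y)$. By symmetry $C/B$ is constant, so after scaling $A$ we have $C=B$. For $c\in\F_q$ we get $B(cx)B(y)=B(x)B(cy)$. Hence $B(cx)=\iota(c)B(x)$ for a field embedding $\iota$. After raising $A$ and $B$ to a suitable power $2^t$, the map $L=B$ is $\F_q$-linear. As $x*x=x^2$, we have $A=\Lh$.

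Finally, by \eqref{eq:iso}, $L$ and $L'$ define the same function if and only if $\psi=L'\circ L^{-1}$ satisfies $\psi(\sqrt{xy})^2=\psi(x)\psi(y)$. This implies $\psi(x)\psi(y)=\psi(xy)\psi(1)$, so that $\psi(x)=cx^{q^j}$, and all these maps qualify.
\end{proof}

\subsection{Square-root algebras}

\begin{definition}
A \emph{square-root algebra} over $\F_q$ is a finite-dimensional $\F_q$-space $V$ with a commutative biadditive product $\circ$, without zero divisors, such that
$$x\circ x=x,\qquad (cx)\circ y=\sqrt c\,(x\circ y)\qquad(x,y\in V,\ c\in\F_q).$$
It is \emph{standard} if it is $\F_q$-linearly isomorphic to $\F_{q^r}$ with the product $\sqrt{xy}$.
\end{definition}

Let $(V,*)$ be a commutative presemifield over $\F_q$. The map $S(x)=x*x$ is additive and injective, and $S(cx)=c^2S(x)$. So $x\circ y=S^{-1}(x*y)$ makes $V$ a square-root algebra. If this algebra is standard, then $(V,*)$ is isotopic to a field.

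Fix a basis $X_1,\dots,X_r$ of $V$. Extend the product to $\Vb=V\otimes\K=\K^r$ by
$$\Big(\sum x_iX_i\Big)\circ\Big(\sum y_jX_j\Big)=\sum_{i,j}\sqrt{x_iy_j}\,X_i\circ X_j .$$
The two identities of the definition still hold, but there may now be zero divisors. Write $M_x(y)=x\circ y$. Products of the maps $M_x$ are semilinear over the perfect field $\K$, so their kernels and images are subspaces and their ranks are defined. For a linear form $\lambda$, the map
$$B_\lambda(x,y)=\lambda(x\circ y)^2$$
is a symmetric bilinear form with $B_\lambda(x,x)=\lambda(x)^2$.

Let $\sigma$ raise each coordinate to the $q$-th power. It is an automorphism of $(\Vb,\circ)$ with fixed set $V$. By Galois descent, a $\sigma^s$-stable subspace has a basis fixed by $\sigma^s$. An \emph{ideal} of $\Vb$ is a subspace $I$ with $\Vb\circ I\subseteq I$. We call $\Vb$ \emph{simple} if its only ideals are $0$ and $\Vb$.

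\begin{lemma}\label{lem:ideal}
Let $I$ be a minimal nonzero ideal of $\Vb$, of dimension $d$. Then $r=ds$ for an integer $s$, and $V$ is $\F_q$-linearly isomorphic to a square-root algebra $V'$ of dimension $d$ over $\F_{q^s}$ with $\overline{V'}$ simple. If $d=1$, then $V$ is standard.
\end{lemma}

\begin{proof}
Let $I_j=\sigma^jI$, $0\le j<s$, be the distinct conjugates of $I$. They are minimal ideals, so $I_j\circ I_k\subseteq I_j\cap I_k=0$ for $j\ne k$. If $x$ lies in $I_j$ and in the sum of the others, then $x=x\circ x=0$. So their sum is direct. It is a $\sigma$-stable ideal, so it contains a nonzero $y\in V$, and hence contains $V\circ y=V$. Thus $\Vb=I_0\oplus\dots\oplus I_{s-1}$.

Let $V'=\{x\in I:\sigma^sx=x\}$. The map $x\mapsto\sum_{j<s}\sigma^jx$ is an $\F_q$-linear isomorphism from $(V',\circ)$ to $(V,\circ)$, and $\overline{V'}=I$. An ideal of $I$ is an ideal of $\Vb$, so $I$ is simple. If $d=1$, then $V'=\F_{q^r}e$ and $(ae)\circ(be)=\sqrt{ab}\,e$.
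\end{proof}

\subsection{Zeros of forms}

By the Chevalley--Warning theorem, a form over $\F_q$ of positive degree less than its number of variables has a nontrivial zero. For parts (b) and (c) of Theorem~\ref{thm:main} we need two more facts. An absolutely irreducible plane cubic over $\F_q$ has a rational point: apply the Hasse bound if it is smooth, and take its unique singular point otherwise. The second fact is the following estimate.

\begin{lemma}[{\cite[Theorem 5.2]{CM}}]\label{lem:CM}
If an absolutely irreducible polynomial of degree $\delta$ in $r$ variables over $\F_q$ has $Z$ zeros in $\F_q^r$, then
$$|Z-q^{r-1}|\le(\delta-1)(\delta-2)q^{r-3/2}+5\delta^{13/3}q^{r-2}.$$
\end{lemma}

\section{Quadratic pseudo-planar functions for large $q$}\label{sec:large}

Let $V$ be a square-root algebra of dimension $r\ge2$ over $\F_q$. We show that every product of $m$ maps $M_x$ has trace zero. We then show that this is impossible if $\Vb$ is simple and $m>r$.

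Regard $V$ as the space of linear forms in $R=\F_q[X_1,\dots,X_r]$, so that the elements of $R$ are polynomial functions on the dual space $V^*$. Put
$$D=\det(X_i\circ X_j)_{1\le i,j\le r}\in R.$$
This is a form of degree $r$, and $D(\lambda)^2$ is the Gram determinant of $B_\lambda$. It is essentially the determinant in Qu's criterion~\cite{Q}. Now $B_\lambda$ is degenerate exactly when $\lambda$ vanishes on $M_x(V)$ for some $x\ne0$. Therefore
\begin{equation}\label{eq:D}
\text{the absence of zero divisors is equivalent to $D(\lambda)\neq0$ for all $\lambda\in V^*\setminus\{0\}$.}
\end{equation}

The next proof uses the Cartier operator, as in the theory of Frobenius splitting~\cite{BK}. It turns a sum over rational points into a trace, as in Fulton's fixed point formula~\cite{F}. We need no result from either source.

\begin{lemma}\label{lem:trace}
For all $x_1,\dots,x_m\in\Vb$, the $\K$-linear map $\sigma M_{x_1}\cdots M_{x_m}$ has trace zero.
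\end{lemma}

\begin{proof}
The trace is additive and semilinear in each $x_i$, so we may assume that $x_i\in V$. It is then the trace of the $\F_q$-linear map $M_{x_1}\cdots M_{x_m}$ of $V$.

Define an additive map $\kappa:R\to R$ by
$$\kappa\Big(c\prod X_i^{a_i}\Big)=\begin{cases}\sqrt c\,\prod X_i^{(a_i-1)/2}&\text{if all $a_i$ are odd,}\\ 0&\text{otherwise.}\end{cases}$$
Then $\kappa(g^2h)=g\,\kappa(h)$. In the determinant of a symmetric matrix in characteristic two, the terms of $\pi$ and $\pi^{-1}$ cancel unless $\pi^2=1$. As $X_k\circ X_k=X_k$, this gives
$$D=\sum_{\mathcal M}\ \prod_{\{u,v\}\in\mathcal M}(X_u\circ X_v)^2\prod_{k\text{ not covered by }\mathcal M}X_k ,$$
where $\mathcal M$ runs over the sets of disjoint $2$-subsets of $\{1,\dots,r\}$. If $i\ne j$, only $\mathcal M=\{\{i,j\}\}$ contributes to $\kappa(DX_iX_j)$. If $i=j$, only $\mathcal M=\emptyset$ does. In both cases $\kappa(DX_iX_j)=X_i\circ X_j$. Hence
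$$\kappa(Dxy)=x\circ y\qquad(x,y\in V).$$
Applying this $m$ times, we obtain
$$M_{x_1}\cdots M_{x_m}(y)=\kappa^m(Hy),\qquad H=D^{q-1}g,\qquad g=x_1^{q/2}x_2^{q/4}\cdots x_m .$$
The coefficient of $X_i$ in $\kappa^m(HX_i)$ is the coefficient of $X_i^{q-1}(X_1\cdots X_r)^{q-1}$ in $H$. The trace is the sum of these $r$ coefficients.

The sum of a monomial over $\F_q^r$ is $1$ if all its $r$ exponents are positive multiples of $q-1$, and is $0$ otherwise. Since $H$ is homogeneous of degree $(r+1)(q-1)$, the trace equals $\sum_{\lambda\in V^*}H(\lambda)$. By \eqref{eq:D} and $g(0)=0$, this is $\sum_\lambda g(\lambda)$. The last sum vanishes because $\deg g=q-1<r(q-1)$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $P$ be a product of maps $M_y$ on $\Vb$, of rank $t\ge2$. Then there is an $x\in\Vb$ with $0<\rank(PM_x)<t$.
\end{lemma}

\begin{proof}
Let $U$ be the $t$-dimensional space of linear forms that vanish on $\ker P$. Let $E$ be the intersection of the radicals of the forms $B_\lambda$, $\lambda\in U$. Then $E\neq\Vb$, because $B_\lambda(x,x)=\lambda(x)^2$. We have $B_{c\lambda+c'\lambda'}=c^2B_\lambda+c'^2B_{\lambda'}$, $t\ge2$, and $\K$ is algebraically closed. So for some nonzero $\lambda\in U$, the form induced by $B_\lambda$ on $\Vb/E$ has determinant zero. Choose $x\notin E$ in the radical of $B_\lambda$.

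The rank of $PM_x$ is the dimension of $(M_x(\Vb)+\ker P)/\ker P$. This space is nonzero because $x\notin E$. It lies in $\ker\lambda/\ker P$, which has dimension $t-1$.
\end{proof}

\begin{proposition}\label{prop:simple}
If $r\ge2$ and $\Vb$ is simple, then $m\le r$.
\end{proposition}

\begin{proof}
Suppose that $m>r$. Let $\rho$ be the least rank of $M_x$ for nonzero $x\in\Vb$. Then $\rho\ge1$, as $x\circ x=x$. Starting from a map $M_x$ of rank $\rho$ and using Lemma~\ref{lem:rank} repeatedly, we find a product $P=M_{x_1}\cdots M_{x_k}$ of rank one with $k\le\rho$. Let $\K v$ be its image.

For $j\ge1$ let $W_j$ be the span of all vectors $M_{y_1}\cdots M_{y_j}(v)$. By commutativity $W_1=M_v(\Vb)$, so $\dim W_1\ge\rho$. The space $W_{j+1}$ is spanned by $\Vb\circ W_j$, and it contains $W_j$ because $w\circ w=w$. If $W_{j+1}=W_j$, then $W_j$ is a nonzero ideal and so equals $\Vb$. Therefore $W_j=\Vb$ for all $j\ge r+1-\rho$. In particular $W_{m-k}=\Vb$.

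Hence there is a product $A$ of $m-k$ maps $M_y$ such that $u=\sigma A(v)$ is not in $\ker P$. The linear map $\sigma AP$ has image $\K u$ and does not annihilate $u$. So its trace is nonzero, contrary to Lemma~\ref{lem:trace}.
\end{proof}

We can now prove the first main result. Part (c) is known~\cite{M77}, and is included because it needs no extra work. Point counting on $D=0$, used in (b) and (c), is the approach of~\cite{M96,BT,LLQL}.

\begin{theorem}\label{thm:main}
Let $q=2^m$ and $r\ge2$. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $m>r$;
\item[\textup{(b)}] $r$ is prime and $q\ge9r^{13/3}$;
\item[\textup{(c)}] $r\le3$.
\end{enumerate}
Then every commutative presemifield of dimension $r$ over $\F_q$ is isotopic to $\F_{q^r}$. The $\F_q$-quadratic pseudo-planar functions on $\F_{q^r}$ are exactly the functions $\Lh^{-1}\circ Q_L$, where $L$ is an $\F_q$-linear permutation. Their number is
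$$\frac{|\mathrm{GL}_r(\F_q)|}{r(q^r-1)} .$$
\end{theorem}

\begin{proof}
Let $V$ be the square-root algebra of the presemifield. By Lemmas~\ref{lem:des} and~\ref{lem:ideal}, it suffices to show that $\Vb$ has an ideal of dimension one.

Assume (a), and take $d,s,V'$ as in Lemma~\ref{lem:ideal}. If $d\ge2$, then Proposition~\ref{prop:simple} applied to $V'$ gives $ms\le d\le r$, a contradiction. So $d=1$.

Assume (b) or (c), so that $r$ is prime. By \eqref{eq:D} and the Chevalley--Warning theorem, $D$ is irreducible over $\F_q$. We claim that it is not absolutely irreducible. This is clear for $r=2$, and for $r=3$ the cubic would have a rational point. In case (b), Lemma~\ref{lem:CM} would give $D$ more than $q^{r-1}(1-\frac13-\frac59)>1$ zeros.

So $D$ is, up to a scalar, the product of $r$ conjugate linear forms over $\F_{q^r}$. Their common zeros form a Frobenius-stable subspace with no nonzero rational point, so this subspace is $0$. The $q^{r+1}$-Frobenius permutes the $r$ forms transitively. Hence a zero of $D$ over $\F_{q^{r+1}}$ is a zero of all of them, and is trivial. By \eqref{eq:D}, $V\otimes\F_{q^{r+1}}$ is a square-root algebra over $\F_{q^{r+1}}$. It satisfies (a), and its extension to $\K$ is $\Vb$. So $\Vb$ has an ideal of dimension one.
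\end{proof}

\begin{corollary}
A commutative semifield of order $2^n$ whose centre has more than $2^{\sqrt n}$ elements is a field.
\end{corollary}

\begin{proof}
If the centre has order $2^m$ with $m>\sqrt n$, then the dimension over it is $n/m<m$.
\end{proof}

\section{Pseudo-planar binomials}\label{sec:binomials}

In this section $m$ is arbitrary. We first turn Lemma~\ref{lem:des} into a system of equations. Let $f$ be as in \eqref{eq:f}, read indices in $\ZZ_r$, and put $c_{ji}=c_{ij}$. Comparing coefficients shows that $\Lh\circ f=Q_L$ is equivalent to
\begin{equation}\label{eq:system}
\ell_u\ell_v=\sum_{t\in\ZZ_r}c_{u-t,v-t}^{\,q^t}\,\ell_t^2\qquad(u\ne v).
\end{equation}
Let $\Sigma\subseteq\mathbb P^{r-1}(\K)$ be the set of solutions. It is permuted by the map $\tau:(\ell_t)_t\mapsto(\ell_{t-1}^q)_t$.

\begin{lemma}\label{lem:orbit}
The function $f$ is Desarguesian if and only if $\tau$ has an orbit of length $r$ on $\Sigma$. In that case $\Sigma$ is this orbit, and its points are defined over $\F_{q^r}$.
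\end{lemma}

\begin{proof}
The system can be written as $\ell\ell^{T}=\sum_t\ell_t^2S_t$ with fixed matrices $S_t$. Suppose a solution $\ell$ equals $\sum\alpha_j\ell^{(j)}$, where the $\ell^{(j)}$ are linearly independent solutions. Then $\ell\ell^T=\sum\alpha_j^2\ell^{(j)}\ell^{(j)T}$, which forces $\alpha_j\alpha_k=0$ for $j\ne k$. Hence the points of $\Sigma$ are linearly independent, and $|\Sigma|\le r$.

The map $\tau^r$ is the $q^r$-Frobenius, so an orbit of length $r$ consists of points over $\F_{q^r}$. For $\ell\in\F_{q^r}^r$, the rows of the Dickson matrix of $L$ are $\ell,\tau\ell,\dots,\tau^{r-1}\ell$. So a solution $\ell\in\F_{q^r}^r$ gives a permutation exactly when its orbit has length $r$. Now apply Lemma~\ref{lem:des}.
\end{proof}

We begin with a construction whose coefficients are the terms of a quadratic Gauss sum.

\begin{proposition}\label{prop:gauss}
Let $r\ge3$ divide $q-1$, let $\zeta\in\F_q$ have order $r$, and let $\gamma\in\F_{q^r}^*$. Then
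$$f(x)=\gamma^{-2}\sum_{i=1}^{(r-1)/2}\zeta^{i^2}(\gamma x)^{q^i+q^{r-i}}$$
is a Desarguesian pseudo-planar function on $\F_{q^r}$.
\end{proposition}

\begin{proof}
Replacing $f(x)$ by $\gamma^{-2}f(\gamma x)$ changes \eqref{eq:star} by an isotopy, so let $\gamma=1$. Then $x*y=\sum_{i\in\ZZ_r}\zeta^{i^2}x^{q^i}y^{q^{-i}}$. Put $\eta=\sqrt\zeta$ and $L(x)=\sum_{t\in\ZZ_r}\eta^{t^2}x^{q^t}$. As $r$ is odd, we may substitute $u=t+i$ and $v=t-i$ to get
$$\Lh(x*y)=\sum_{t,i}\zeta^{t^2+i^2}x^{q^{t+i}}y^{q^{t-i}}=\sum_{u,v}\eta^{u^2+v^2}x^{q^u}y^{q^v}=L(x)L(y).$$
The Dickson matrix of $L$ has entries $\eta^{u^2}\zeta^{-uv}\eta^{v^2}$. It is a rescaled Vandermonde matrix, so $L$ is a permutation.
\end{proof}

\begin{example}\label{ex:20}
For $r=3$ these are the monomials of Scherr and Zieve~\cite{SZi}. For $r=5$ they form family~IV. Taking $q=16$ and $\zeta$ of order $5$, we see that
$$\zeta x^{2^4+2^{16}}+\zeta^4x^{2^8+2^{12}}$$
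is pseudo-planar on $\F_{2^{20}}$. More generally, pseudo-planar binomials exist on $\F_{2^{20k}}$ for every $k\geq1$. This settles the first open problem of~\cite{HLZFG}.
\end{example}

Next we treat $r=3$, where there are three shapes of binomials. By Theorem~\ref{thm:main}(c), pseudo-planar and Desarguesian mean the same here. The first shape is the one characterized in~\cite{BT}, and we include a short proof.

\begin{proposition}\label{prop:I}
Let $a,b\in\F_{q^3}^*$. Then $ax^{1+q}+bx^{1+q^2}$ is pseudo-planar on $\F_{q^3}$ if and only if it belongs to family \textup{I}.
\end{proposition}

\begin{proof}
The system \eqref{eq:system} reads $\ell_k\ell_{k+1}=a^{q^k}\ell_k^2+b^{q^{k+1}}\ell_{k+1}^2$, so no coordinate of a point of $\Sigma$ vanishes. For a point over $\F_{q^3}$ write $\ell_{k+1}/\ell_k=v_k^{q^k}$. These points correspond to the triples $(v_0,v_1,v_2)$ of roots of $b^qY^2+Y+a$ in $\F_{q^3}$ with $v_0v_1^qv_2^{q^2}=1$, and $\tau$ shifts such a triple cyclically. So an orbit of length three exists if and only if there is a triple $(u,v,v)$ with $u\neq v$. This means that the two roots are $v$ and $u=v/\N(v)$, with $\N(v)\ne1$. The relations $u+v=1/b^q$ and $uv=a/b^q$ are then equivalent to $a=v/(1+\N(v))$ and $b=v^qa$.
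\end{proof}

\begin{remark}
The first class of~\cite{HLZFG} has $a=c^{-1-q}$ and $b=c^{1+q^2}$. This forces $v=c^{q^2}\N(c)$, and the condition becomes $\N(c)^2+\N(c)+1=0$.
\end{remark}

\begin{proposition}\label{prop:II}
Let $a,b\in\F_{q^3}^*$. Then $ax^{1+q}+bx^{q+q^2}$ is pseudo-planar on $\F_{q^3}$ if and only if it belongs to family \textup{II}, and $ax^{1+q^2}+bx^{q+q^2}$ is pseudo-planar if and only if it belongs to family \textup{III}.
\end{proposition}

\begin{proof}
Consider the first binomial, and write $a_k=a^{q^k}$ and $b_k=b^{q^k}$. The system \eqref{eq:system} reads $\ell_{k+1}\ell_{k+2}=b_k\ell_k^2+a_{k+1}\ell_{k+1}^2$, so again no coordinate vanishes. Put
$$y_k=\frac{\ell_{k+1}}{a_k\ell_k},\qquad t_k=\frac{b_k}{a_k^2a_{k+1}},\qquad h=\frac1{\N(a)},\qquad w=\frac{t_0}h=a^{q^2-1}b .$$
Then $\Sigma$ is identified with the set of solutions of
\begin{equation}\label{eq:y}
y_{k+1}=1+t_k/y_k^2\quad(k\in\ZZ_3),\qquad y_0y_1y_2=h,
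\end{equation}
and $\tau$ acts by $(y_k)\mapsto(y_{k-1}^q)$.

We first decide when $|\Sigma|=3$. A solution is determined by $y=y_0$, through $y_1=(y^2+t_0)/y^2$ and $y_2=hy/(y^2+t_0)$. The two remaining equations say that $y$ is a common root of
$$P_1=(1+t_1)y^4+hy^3+ht_0y+t_0^2,\qquad P_2=t_2y^4+h^2y^3+h^2y^2+t_2t_0^2 .$$
No common root has $y=0$ or $y^2=t_0$, so every common root gives a solution. We have $t_2P_1+P_2=yG$, where
$$G=t_1t_2y^3+h(t_2+h)y^2+h^2y+ht_0t_2 .$$
Thus $|\Sigma|=3$ if and only if $G$ has distinct roots and divides $P_2$. The quotient can only be $y/t_1+t_0/h$. The coefficient of $y$ then gives $t_1=t_2$, that is, $t_0=t_1=t_2=:t\in\F_q$. Given this, the coefficients of $y^2$ and $y^3$ give
$$1/t=w^2+w+1,\qquad 1/h+1/t+w^3=1 .$$
The second equation follows from the first, since $1/h=w/t$. So $G$ divides $P_2$ if and only if $w\in\F_q$ and $\N(a)=w^3+w^2+w$.

Assume this from now on. The substitution $w^2y=Y+w+1$ turns $G$ into a nonzero multiple of
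$$Y^3+Y+\frac{w^2}{w^2+w+1}=Y^3+Y+\theta+\theta^{-1},\qquad\theta=\frac{1+\omega w}{1+\omega^2w}\ne1 .$$
So $G$ has three distinct roots $y(u)=(u+u^{-1}+w+1)/w^2$, where $u^3=\theta$. In terms of $u$,
$$w=\frac{\omega(u^3+1)}{u^3+\omega^2},\qquad t=\frac{\omega(u^3+\omega^2)^2}{u^3},\qquad y(u)=\frac{\omega(u+\omega^2)(u^3+\omega^2)}{u(u+1)^2},$$
and therefore
$$1+\frac t{y(u)^2}=1+\frac{\omega^2(u+1)^4}{u(u+\omega^2)^2}=\frac{\omega^2(u+\omega)(u^3+\omega^2)}{u(u+\omega^2)^2}=y(\omega u).$$
Hence the three solutions of \eqref{eq:y} are $y_k=y(\omega^ku)$, and the cyclic shift permutes them transitively. As $\tau$ commutes with the shift, it is either transitive or trivial. It is trivial exactly when $y(u)^q=y(\omega u)$.

We have $\theta^q=\theta^{\pm1}$ according as $q\equiv\pm1\pmod3$. So $u^q=(\omega^eu)^{\pm1}$ for some $e\in\ZZ_3$. In both cases $y(u)^q=y(\omega^eu)$ and $\chi(w)=u^{q^2-1}=\omega^{2e}$. Thus $\tau$ is trivial if and only if $e=1$, that is, $\chi(w)=\omega^2$. Lemma~\ref{lem:orbit} gives the first assertion.

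For the second binomial, replace $\ell_k$ by $\ell_{-k}$ and put $a_k=a^{q^{-k}}$ and $b_k=b^{q^{-k}}$. The system is the same, now with $w=a^{q-1}b$, and $\tau$ acts by $(y_k)\mapsto(y_{k+1}^q)$. So $\tau$ is trivial if and only if $e=2$, that is, $\chi(w)=\omega$.
\end{proof}

\begin{remark}
For $a=b=1$ we have $w=1$ and $\chi(1)=\omega^m$. This recovers the conditions $m\not\equiv2$ and $m\not\equiv1\pmod3$ of~\cite{HLZFG}. In general, $w\mapsto\theta$ is injective and misses just one element of a cyclic group of order $q\mp1$, on which the $(q^2-1)/3$-th power is a character of order three. So each of families II and III admits $2q/3+O(1)$ values of $w$, and each value gives $q^2+q+1$ binomials.
\end{remark}

It remains to show that there are no others. The next lemma bounds the dimension.

\begin{lemma}\label{lem:support}
Let $f$ be a Desarguesian binomial \eqref{eq:binomial} on $\F_{2^n}$. Then $n=mr$ with $r\in\{3,4,5\}$, and $f=\Lh^{-1}\circ Q_L$ for an $\F_q$-linear permutation $L$ whose $r$ coefficients are all nonzero. If $r>3$, then $j-i\ne\pm(j'-i')$ in $\ZZ_n$.
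\end{lemma}

\begin{proof}
By Lemma~\ref{lem:des} over $\F_2$, we have $\Lh\circ f=Q_L$ for a permutation $L=\sum_{t\in\ZZ_n}\ell_tx^{2^t}$. Let $\Lambda=\{t:\ell_t\ne0\}$. We may translate $\Lambda$ by replacing $L(x)$ with $L(x)^{2^t}$. It suffices to show that $\Lambda$ is then a subgroup of the stated order $r$.

Put $d=j-i$ and $d'=j'-i'$. Call $\pm(v-u)$ the \emph{gap} of the monomial $x^{2^u+2^v}$. The injective map $\Lh$ sends the part of $f$ with a given gap to the part of $Q_L$ with that gap. So the differences of distinct elements of $\Lambda$ are exactly $\pm d$ and $\pm d'$.

Suppose first that $d'=\pm d$, say $d'=d$. We may assume that $0,d\in\Lambda$. If $|\Lambda|>2$, then $3d=0$ and $\Lambda=\{0,d,-d\}$, so $r=3$. We rule out $\Lambda=\{0,d\}$. If $2d=0$, then $f$ is $\F_{2^{n/2}}$-quadratic and hence a monomial. If $2d\ne0$, the two terms of $f$ contribute to $\Lh\circ f$ the monomials $x^{2^s(1+2^d)}$ with $s\in\{i,j\}$ and with $s\in\{i',j'\}$ respectively. At least two of them do not cancel, whereas $Q_L$ is a monomial.

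Now suppose that $d'\ne\pm d$. By symmetry we may assume that $2d\ne0$. Then \eqref{eq:system} contains the equations $\ell_{t+i}\ell_{t+j}=a^{2^t}\ell_t^2$. Hence $\Lambda+i=\Lambda+j=\Lambda$, and so $\Lambda+d=\Lambda$. If also $2d'\ne0$, then $\Lambda+d'=\Lambda$ in the same way. Taking $0\in\Lambda$, we find that $\Lambda=\{0,\pm d,\pm d'\}$ is a subgroup of order $5$. If $2d'=0$, we may take $0,d'\in\Lambda$. Then $\Lambda=\{0,\pm d,d'\}$ is a union of cosets of $\langle d\rangle$, so $\Lambda=\langle d\rangle$ has order $4$.
\end{proof}

\begin{theorem}\label{thm:binomials}
For every $n$, the Desarguesian pseudo-planar binomials on $\F_{2^n}$ are exactly those of Table~\ref{tab}.
\end{theorem}

\begin{proof}
All entries of the table are Desarguesian, by Propositions~\ref{prop:gauss}, \ref{prop:I} and~\ref{prop:II} and Theorem~\ref{thm:main}(c). Conversely, let $f$ be a Desarguesian binomial, and take $r$, $q$ and $L$ from Lemma~\ref{lem:support}. The case $r=3$ is covered by Propositions~\ref{prop:I} and~\ref{prop:II}. So let $r\in\{4,5\}$. From now on exponents are written in base $q$, with indices in $\ZZ_r$.

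By Lemma~\ref{lem:orbit}, $\Sigma$ consists of the $r$ conjugates of the coefficient vector $\ell$ of $L$, and none has a zero coordinate. For $\ell'\in\Sigma$ put $z_t=\ell'_t/\ell_t$ and $\mu_t=z_{t+1}/z_t$, so that $\prod_t\mu_t=1$. The two terms of $f$ have different gaps. So for a term $x^{q^i+q^j}$ with $2(j-i)\ne0$, the system \eqref{eq:system} gives
\begin{equation}\label{eq:ratio}
z_{t+i}z_{t+j}=z_t^2\qquad(t\in\ZZ_r).
\end{equation}
If $0\in\{i,j\}$, then $z$ is constant, which is absurd for $\ell'\ne\ell$. This leaves two kinds of pairs, in both of which $e$ generates $\ZZ_r$.
\begin{enumerate}
\item[(i)] $\{i,j\}=\{e,2e\}$. Then $z_{t+e}z_t^2$ does not depend on $t$, and so $\mu_{t+e}=\mu_t^{-2}$.
\item[(ii)] $r=5$ and $\{i,j\}=\{e,-e\}$. Then $z_{t+e}/z_t$ does not depend on $t$, and so $\mu_t$ is constant.
\end{enumerate}

Let $r=4$. One term of $f$ is of kind (i), and the other is $bx^{q^k+q^{k+2}}$. By (i), $\mu_0$ determines $z$ up to a scalar, and $\mu_0^{1-2+4-8}=1$. So \eqref{eq:ratio} has at most five solutions up to scalars. They are $z_{se}=\xi^{(-2)^s}$ with $\xi^5=1$, and they satisfy $z_0=z_2^{-1}=\xi$ and $z_1z_3=1$. The equation \eqref{eq:system} for $\ell'$ and the pair $\{k,k+2\}$ becomes
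$$\ell_k\ell_{k+2}=b\,\ell_0^2\,\xi^2+b^{q^2}\ell_2^2\,\xi^{-2}.$$
At most two values of $\xi$ satisfy it. This contradicts $|\Sigma|=4$.

Let $r=5$, and take $\ell'=\tau\ell$. If both terms are of kind (i), with parameters $e\ne e'$, then $\mu_{t+e}=\mu_{t+e'}$. So in every case $\mu_t$ is a constant $\mu$, with $\mu^5=1$. Also $\mu\ne1$, since $\ell'\neq\ell$ in $\Sigma$. A term of kind (i) would give $\mu^3=1$. Hence both terms are of kind (ii), and
$$f=ax^{q+q^4}+bx^{q^2+q^3}.$$
Since $\mu\in\F_{q^5}$, we have $q\equiv q^5\equiv1\pmod5$, that is, $4\mid m$. Normalize $\ell_0=1$ and put $\zeta=\mu^{-1}\in\F_q$. From $\ell_{t-1}^q/\ell_t=z_0\mu^t$ we get $\ell_{t+1}=\ell_1\zeta^t\ell_t^q$, and so
$$\ell_t=\zeta^{t(t-1)/2}\,\ell_1^{(q^t-1)/(q-1)}.$$
Taking $t=5$ shows that $\ell_1$ has norm $1$ over $\F_q$, so $\ell_1=\gamma^{q-1}$ for some $\gamma\in\F_{q^5}^*$. Finally \eqref{eq:system} gives
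$$a=\ell_1\ell_4=\zeta\gamma^{q+q^4-2},\qquad b=\ell_2\ell_3=\zeta^4\gamma^{q^2+q^3-2}.$$
Thus $f$ is in family IV.
\end{proof}

Combining Theorems~\ref{thm:main} and~\ref{thm:binomials} removes the Desarguesian hypothesis.

\begin{corollary}\label{cor:all}
Let $q$ and $r$ satisfy one of the conditions of Theorem~\ref{thm:main}. An $\F_q$-quadratic binomial on $\F_{q^r}$ is pseudo-planar if and only if it occurs in Table~\ref{tab} with $2^n=q^r$. (The parameter $q$ of the table may be a power of the present $q$.)
\end{corollary}

\section{Concluding remarks}\label{sec:concluding}

We have determined all $\F_q$-quadratic pseudo-planar functions on $\F_{q^r}$ for $q>2^r$, and all Desarguesian pseudo-planar binomials on every $\F_{2^n}$. Two problems are left open.

\begin{enumerate}
\item We do not know whether the bound $m>r$ in Theorem~\ref{thm:main} can be replaced by $m>1$. Is every commutative semifield of even order with centre larger than $\F_2$ a field? In dimension four, Theorem~\ref{thm:main} and the computation in~\cite{LS} leave only $q=16$.

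\item We have not classified the non-Desarguesian pseudo-planar binomials. They do exist. The binomial $ax^{2(1+q)}+a^qx^{2(1+q^2)}$ is pseudo-planar on $\F_{q^3}$ (see \cite{Q,LLQL}), and for $q>2$ it is not in Table~\ref{tab}. It comes from Kantor's semifields. Does every non-Desarguesian pseudo-planar binomial arise from these semifields?
\end{enumerate}

\end{document}
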